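# The Exact Neutrino Oscillation Amplitudes and Their Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillation amplitudes of moving neutrinos are derived from three basic properties, without assuming equal velocities, energies or momenta. Neutrinos can be decomposed into states of pure flavor on a surface of simultaneity if and only if this surface is a null plane. On every other such surface the decomposition fails by at least an explicit amount, which depends only on the masses and the mixing. This fixes the amplitudes uniquely, for all wave packets and all velocities. For a detector at rest an exact relation follows, together with a bound on the error of the standard formula that is independent of the baseline and of the absolute mass scale.

For a neutrino created with flavor $i$ and found with flavor $f$ after a distance $L$, Schmidt-Parzefall [1] proposed the exact amplitude

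$$\mathcal A_{fi}=\sum_k U^*_{kf}U_{ki}\,e^{-i m_kH_{ii}L/\langle p\rangle},\qquad H_{ii}=\sum_k|U_{ki}|^2m_k .\tag{1}$$

It rests on two postulates: the flavor is pure at creation and annihilation, and all mass eigenstates share one rest frame. The second has been criticized [2]. Wave packet treatments [3] avoid it but are approximate, a recent one reaching the next-to-leading order in $m/E$ for Gaussian packets [4]. Pure flavor at a fixed time can be treated exactly, but this requires a modified vacuum and gives a different formula [5], [6]. On null planes the vacuum does not depend on the mass [7], and approximate scattering theory on these planes reproduces the standard formula [8].

Thus the outcome seems to depend on what is meant by the moment of creation. The present note keeps the first postulate, drops the second, and admits every moment allowed by causality. Only null planes survive. Their kinematics is known [7], [8]. Their uniqueness, the gap (18) and the error bound (25) are to my knowledge new. We consider Dirac neutrinos in vacuum with the following properties.

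**Property 1**

A neutrino consists of three normalizable positive-energy solutions of the Dirac equations

$$i\partial_t\psi_k=(-i\boldsymbol\alpha\cdot\nabla+\beta m_k)\psi_k,\qquad 0<m_1\le m_2\le m_3 .\tag{2}$$

With the unitary mixing matrix $U$ in the convention of [1], its flavor components are

$$\psi_f=\sum_kU^*_{kf}\psi_k .\tag{3}$$

Mixing is present, that is, $U_{jf}U_{kf}\ne0$ for some flavor $f$ and some masses $m_j>m_k$.

We use the chiral representation, in which $\boldsymbol\alpha=\mathrm{diag}(-\boldsymbol\sigma,\boldsymbol\sigma)$ and $\beta$ exchanges the left- and right-handed components.

**Property 2**

A moment is a surface $\Sigma$ that extends over all space and contains no timelike separated points,

$$t=g(\mathbf x),\qquad |g(\mathbf x)-g(\mathbf y)|\le|\mathbf x-\mathbf y| .\tag{4}$$

Probabilities at this moment are given by the flux of the Dirac current through $\Sigma$.

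No smoothness is required, since $\nabla g$ exists almost everywhere. Examples are the planes of constant time in any frame, hyperboloids of constant proper time, light cones, and the null planes $t=\mathbf n\cdot\mathbf x+\text{const}$ with $|\mathbf n|=1$. The flux defines the Lorentz invariant scalar product

$$\langle\xi,\eta\rangle=\int\xi^\dagger N\eta\,d^3x,\qquad N=1-\boldsymbol\alpha\cdot\nabla g\ \ge0,\tag{5}$$

of spinor functions on $\Sigma$. Functions of zero norm are identified with zero.

The flux of a solution through $\Sigma$ equals its usual norm (compare [9]). Indeed, a solution with a smooth momentum amplitude of compact support decreases faster than any power in a region $|\mathbf x|\ge c|t|$ with $c<1$. Gauss' theorem between $t=0$ and $\Sigma$ then has no contribution from infinity. The general case follows by continuity.

The positive-energy solutions of mass $m$ therefore form a closed subspace of the functions on $\Sigma$. Let $Q_m$ be the orthogonal projector onto it. Then $Q=\mathrm{diag}(Q_{m_1},Q_{m_2},Q_{m_3})$ projects onto the neutrino states.

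**Property 3**

At a moment of creation or annihilation, every neutrino is a sum of three neutrinos, each of which has pure flavor at that moment.

Let $\Pi_f$ be the projector onto flavor $f$ on $\Sigma$, with matrix elements $U_{jf}U^*_{kf}$. Property 3 says that $\Pi_f$ maps neutrino states to neutrino states. Its violation is measured by the operator norm

$$d_f(\Sigma)=\|(1-Q)\Pi_fQ\|=\|[Q,\Pi_f]\| .\tag{6}$$

This is the largest amplitude with which a flavor measurement on $\Sigma$ leads out of the positive-energy states. The $(j,k)$ block of the commutator gives

$$d_f(\Sigma)\ \ge\ |U_{jf}U_{kf}|\;\|Q_{m_j}-Q_{m_k}\| .\tag{7}$$

We first verify Property 3 on null planes, using the kinematics of [7]. After a rotation they are the surfaces of constant $s$, where

$$s=\frac{t+z}{2},\qquad \kappa=\frac{E+p_z}{2},\qquad \mathbf q=(p_x,p_y).\tag{8}$$

For every mass, $(\kappa,\mathbf q)$ runs once through $(0,\infty)\times\mathbb R^2$. Split $\psi_k=\phi_k+\chi_k$ with $\alpha_z\phi_k=\phi_k$ and $\alpha_z\chi_k=-\chi_k$. Since $N=1+\alpha_z$, only $\phi_k$ carries flux through the plane. For plane waves, (2) is equivalent to

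$$\chi_k=\frac{\boldsymbol\alpha_\perp\cdot\mathbf q+\beta m_k}{2\kappa}\,\phi_k,\qquad E-p_z=\frac{m_k^2+q^2}{2\kappa}.\tag{9}$$

The general positive-energy solution is thus

$$\phi_k=\int_{\kappa>0}\frac{d\kappa\,d^2q}{(2\pi)^{3/2}}\;\hat\phi_k(\kappa,\mathbf q)\,\exp\!\Big[-i\kappa(t-z)+i\mathbf q\cdot\mathbf x_\perp-i\frac{m_k^2+q^2}{2\kappa}s\Big],\tag{10}$$

where $\hat\phi_k=\alpha_z\hat\phi_k$ is arbitrary and $\int|\hat\phi_k|^2d\kappa\,d^2q$ is the flux. Hence $Q_m$ is the projector onto $\kappa>0$. It does not depend on $m$, and so $d_f=0$.

Now let $\Sigma$ be any moment other than a null plane. We bound $\|Q_m-Q_{m'}\|$ from below in three steps. This norm is Lorentz invariant, so the frame is at our disposal.

**Step 1**

Put the origin on $\Sigma$, and let $B$ be the ball $|\mathbf x|\le R$ with volume $V$. For every $R$ there is a Lorentz frame in which the mean slope of $\Sigma$ satisfies

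$$|\mathbf v|\le\frac13,\qquad \mathbf v=\frac1V\int_B\nabla g\,d^3x=\frac1V\oint_{\partial B}g\,\hat{\mathbf x}\,dS .\tag{11}$$

The proof is a balancing argument in the manner of Hersch [10]. Let $g_{\mathbf b}$ describe $\Sigma$ in the frame boosted with rapidity vector $\mathbf b$. The surface integral shows that $\mathbf v(\mathbf b)$ is continuous. Suppose that $|\mathbf v(\mathbf b)|>1/3$ for all $\mathbf b$.

For $l=1,2,\dots$ apply Brouwer's fixed point theorem to the map $\mathbf b\mapsto l\,\mathbf v(\mathbf b)/|\mathbf v(\mathbf b)|$ of the ball $|\mathbf b|\le l$. It gives $\mathbf b_l=l\mathbf n_l$, with $|\mathbf n_l|=1$, such that $|\mathbf v(\mathbf b_l)|=\mathbf n_l\cdot\mathbf v(\mathbf b_l)$. Along a subsequence, $\mathbf n_l\to\mathbf n$.

The light ray $(\lambda,\lambda\mathbf n)$, $\lambda\in\mathbb R$, does not lie entirely in $\Sigma$. Otherwise (4) would give

$$\lambda-|\mathbf x-\lambda\mathbf n|\le g(\mathbf x)\le\lambda+|\mathbf x-\lambda\mathbf n| ,$$

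and the limits $\lambda\to\pm\infty$ would force $g=\mathbf n\cdot\mathbf x$, which is a null plane.

Since $|g(\mathbf x)|\le|\mathbf x|$, there is then a $\lambda>0$ with $g(\lambda\mathbf n)<\lambda$ or $g(-\lambda\mathbf n)>-\lambda$. The inversion $g(\mathbf x)\to-g(-\mathbf x)$ exchanges these cases and leaves every $\mathbf v(\mathbf b)$ unchanged, so we assume the first. For some $\delta>0$ and all large $l$, the event $(\lambda-\delta,\lambda\mathbf n_l)$ lies above $\Sigma$. In the frame $\mathbf b_l$ it has coordinates $(T,Z\mathbf n_l)$ with

$$T+Z=(2\lambda-\delta)e^{-l}\to0,\qquad Z-T=\delta e^{l}\to\infty .$$

By (4), uniformly on $B$,

$$-|\mathbf x|\le g_{\mathbf b_l}(\mathbf x)\le T+|\mathbf x-Z\mathbf n_l|=-\mathbf n_l\cdot\mathbf x+o(1).$$

Insert the upper bound on the hemisphere $c=\mathbf n_l\cdot\hat{\mathbf x}>0$ and the lower bound on the other hemisphere. This gives

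$$|\mathbf v(\mathbf b_l)|\le\frac{2\pi R^3}{V}\int_0^1(c-c^2)\,dc+o(1)=\frac14+o(1),$$

a contradiction. From now on we work in a frame satisfying (11).

**Step 2**

The part of $Q_m$ that reverses chirality is tested with constant spinors. Let $u_1,u_2$ be an orthonormal basis of $\mathbb C^2$. Put $\xi_a=(u_a,0)$ and $\eta_a=(0,u_a)$ on $B$, and zero outside. Define

$$J(m)=\frac12\sum_{a=1}^2\langle\xi_a,Q_m\eta_a\rangle .\tag{12}$$

The Pauli matrices are traceless, so $\sum_a\|\xi_a\|^2=\sum_a\|\eta_a\|^2=2V$. The Schwarz inequality gives

$$|J(m)-J(m')|\le V\,\|Q_m-Q_{m'}\| .\tag{13}$$

To evaluate $J$, set

$$\tilde\xi(\mathbf p)=\int\frac{d^3x}{(2\pi)^{3/2}}\,e^{iEg(\mathbf x)-i\mathbf p\cdot\mathbf x}N\xi,\qquad \Lambda=\frac{E+\boldsymbol\alpha\cdot\mathbf p+\beta m}{2E}.$$

A positive-energy solution $\psi$ with momentum amplitude $\hat\psi=\Lambda\hat\psi$ has $\langle\psi,\xi\rangle=\int\hat\psi^\dagger\Lambda\tilde\xi\,d^3p$. Because its flux equals its norm, $\Lambda\tilde\xi$ is square integrable and is the amplitude of $Q_m\xi$. Therefore

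$$\langle\xi,Q_m\eta\rangle=\lim_{\epsilon\downarrow0}\int e^{-\epsilon E}\,\tilde\xi^\dagger\Lambda\tilde\eta\,d^3p .$$

Only the term $\beta m/2E$ connects $\xi_a$ with $\eta_a$. The sum over $a$ is the trace of $(1+\boldsymbol\sigma\cdot\nabla g(\mathbf x))(1-\boldsymbol\sigma\cdot\nabla g(\mathbf y))$, and the momentum integral is the scalar two-point function. We obtain

$$J(m)=\lim_{\epsilon\downarrow0}\ m\int_{B\times B}G_m(\zeta)\,d\omega,\qquad G_m(\zeta)=\frac{mK_1(m\zeta)}{4\pi^2\zeta},\tag{14}$$

where $K_1$ is the modified Bessel function, $\operatorname{Re}\zeta>0$, and

$$\begin{aligned}d\omega&=\big(1-\nabla g(\mathbf x)\cdot\nabla g(\mathbf y)\big)\,d^3x\,d^3y,\\ \zeta^2&=r^2+\epsilon^2+2i\epsilon\,\big(g(\mathbf x)-g(\mathbf y)\big),\\ r^2&=|\mathbf x-\mathbf y|^2-\big(g(\mathbf x)-g(\mathbf y)\big)^2 .\end{aligned}\tag{15}$$

By (4), the measure $d\omega$ is nonnegative and $0\le r\le2R$. By (11), its total weight is $V^2(1-|\mathbf v|^2)\ge\frac89V^2$.

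**Step 3**

The limit in (14) needs care, since $\Sigma$ may contain light rays. If $r=0$ and $\mathbf x\ne\mathbf y$, then $g$ has slope one along the whole segment joining the two points. Where they exist, both gradients are then the same unit vector. Hence the set $r=0$ has $\omega$-measure zero.

For bounded $\zeta$ we have [11]

$$4\pi^2G_m(\zeta)=\zeta^{-2}+\tfrac12m^2\log\zeta+O(1).$$

The logarithm cancels in $4G_m-G_{2m}$. Since the limit (14) exists for both masses $m$ and $2m$, the integral $\int\operatorname{Re}\zeta^{-2}\,d\omega$ stays bounded as $\epsilon\downarrow0$. Its integrand is positive, so Fatou's lemma gives $\int r^{-2}d\omega<\infty$. In particular $|\log r|$ is integrable.

As $|\zeta|\ge r$, dominated convergence now applies to all terms of $G_m$ except $\zeta^{-2}$. For $m>m'$, that term has a positive coefficient in $mG_m-m'G_{m'}$. A second use of Fatou's lemma gives

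$$\operatorname{Re}\big[J(m)-J(m')\big]\ge\int\big[mG_m(r)-m'G_{m'}(r)\big]\,d\omega .\tag{16}$$

The recurrence relations of the Bessel functions yield

$$\frac{\partial}{\partial m}\big[mG_m(r)\big]=\frac{h(mr)}{4\pi^2r^2},\qquad h(x)=xK_1(x)-x^2K_0(x),\qquad h'(x)=x\,\big[xK_1(x)-3K_0(x)\big].$$

From [11] we take $xK_1(x)\le1$, $K_0(\tfrac12)=0.9244\ldots$ and $K_1(\tfrac12)=1.6564\ldots$. Since $K_0$ decreases, $h$ decreases on $(0,\tfrac12]$, and it exceeds $0.59$ there.

Choose $R=1/(4m)$. Then $mr\le\tfrac12$, so the integrand of (16) is at least $0.59\,(m-m')\,m^2/\pi^2$. With $V=\pi/(48m^3)$ and (13),

$$\|Q_m-Q_{m'}\|\ \ge\ \frac89\cdot\frac{0.59}{48\pi}\cdot\frac{m-m'}{m}\ >\ \frac{m-m'}{300\,m}.\tag{17}$$

Combining (7), (10) and (17), we arrive at the main result.

**Property 3 holds on a moment $\Sigma$ if and only if $\Sigma$ is a null plane. On every other moment, for every flavor $f$ and all $m_j>m_k$,**

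$$\boxed{\,d_f(\Sigma)\ \ge\ \frac{|U_{jf}U_{kf}|}{300}\;\frac{m_j-m_k}{m_j}\,}\tag{18}$$

The amplitudes are now determined. Annihilation has to follow creation everywhere, and null planes that are not parallel cross each other. The two moments are therefore parallel null planes, which we label by $0$ and $s$. A neutrino created with flavor $i$ has $\hat\phi_k=U_{ki}\hat\phi$. Apart from a phase common to all flavors, (3) and (10) give

$$\boxed{\,\mathcal A_{fi}=\sum_kU^*_{kf}U_{ki}\,\exp\!\Big(-i\,\frac{m_k^2\,s}{2\kappa}\Big),\qquad P_{fi}=\int|\hat\phi|^2\,|\mathcal A_{fi}|^2\,d\kappa\,d^2q\,}\tag{19}$$

**These are the only amplitudes compatible with Properties 1–3. They hold without approximation for every normalized wave packet, fast or slow.**

The bound (18) does not depend on the shape of $\Sigma$. Property 3 therefore cannot even be approached by bending or tilting other surfaces towards a null plane.

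The mass dependence of (17) is optimal. On a plane of constant time, $\|Q_m-Q_{m'}\|=\sup_{\mathbf p}\sin(\theta/2)$, where $\theta$ is the angle between the vectors $(|\mathbf p|,m)$ and $(|\mathbf p|,m')$. This is the largest Bogoliubov coefficient of [5]. It is attained at $|\mathbf p|^2=mm'$ and equals

$$\frac{\sqrt m-\sqrt{m'}}{\sqrt{2(m+m')}}\ \le\ \frac{m-m'}{\sqrt2\,m}.$$

The constant $1/300$ is not claimed to be the best one. Also, (18) concerns the set of all neutrino states. It does not exclude that individual states are pure, or nearly pure, on other surfaces.

The conclusion does not depend on how flavor is assigned to the right-handed components. Let $\Pi_f^L$ project onto the left-handed component of flavor $f$, which is the one that takes part in weak interactions. On a null plane it commutes with $Q$, by (10). On any other moment, give $\xi_a$ the flavor $f$ and $\eta_a$ the mass index $k$. Then $\Pi_f^L$ preserves the first vector and annihilates the second. Step 3 with the $m'$ terms omitted gives

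$$\|[Q,\Pi_f^L]\|\ \ge\ |U_{kf}|\,\frac{|J(m_k)|}{V}\ \ge\ \frac{|U_{kf}|}{300}.$$

For a fast neutrino moving along the $z$-axis, $s\simeq L$ and $\kappa\simeq\langle p\rangle$. The relative phase of two mass eigenstates in (1) then agrees with (19) only if $H_{ii}=(m_j+m_k)/2$. This is the case in the maximally mixed example of [1], but it cannot hold for two pairs out of three different masses. For masses near $0$, $8.7$ and $50$ meV, with $|U_{2e}|^2=0.30$ and $|U_{3e}|^2=0.022$, one finds $H_{ee}\simeq3.7$ meV. The pair $(3,1)$ would require $25$ meV.

Experiments count neutrinos at a fixed distance rather than at a fixed moment. As an application we therefore calculate, in the manner of [6], the flux through a plane at rest,

$$F_{fi}(L)=\int dt\,d^2x_\perp\;\psi_f^\dagger\alpha_z\psi_f\Big|_{z=L}.\tag{20}$$

The neutrino is created left-handed with flavor $i$ at $s=0$. Thus $\hat\phi=a(\kappa,\mathbf q)\,w$, where $w=\alpha_zw$ is a left-handed unit spinor and $\int|a|^2d\kappa\,d^2q=1$. We write $\Delta_{jk}=m_j^2-m_k^2$ and $\Delta=m_3^2-m_1^2$, and make two assumptions.

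**Assumption 1**

All mass components move towards the detector. Wherever $a\ne0$, each of them has $p_z\ge p_{\min}\ge\sqrt\Delta$.

The time integral in (20) selects equal energies, as is well known [12]. Put $p_k=\sqrt{E^2-m_k^2-q^2}$ and $\kappa_k=(E+p_k)/2$, so that $d\kappa_k=\kappa_k\,dE/p_k$. We suppress the argument $\mathbf q$ of $a$. By (9), (10) and Parseval's formula,

$$F_{fi}=\sum_{j,k}U^*_{jf}U_{ji}U_{kf}U^*_{ki}\,I_{jk},$$

$$I_{jk}=\int d^2q\,dE\;\frac{4\kappa_j\kappa_k-q^2-m_jm_k}{4p_jp_k}\;a(\kappa_j)\,a^*(\kappa_k)\,e^{i(p_j-p_k)L}.$$

The term $q^2+m_jm_k$ comes from $\chi_k^\dagger\chi_j$. The products linear in $\mathbf q$ reverse chirality and drop out.

For each pair we change to the variable $p=(p_j+p_k)/2$. Then $dE=p_jp_k\,dp/(Ep)$ and

$$4\kappa_j\kappa_k-q^2-m_jm_k=2Ep+2p^2+\tfrac12(m_j-m_k)^2 .$$

This gives the exact relation

$$I_{jk}=\int d^2q\int_{p_{\min}}^\infty dp\;\rho\,a(\kappa_j)\,a^*(\kappa_k)\,e^{-i\Delta_{jk}L/2p},\qquad \rho=\frac{E+p}{2E}+\frac{(m_j-m_k)^2}{8Ep},\tag{21}$$

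where

$$E^2=p^2+q^2+\frac{m_j^2+m_k^2}{2}+\frac{\Delta_{jk}^2}{16p^2},\qquad \kappa_{j,k}=\frac{E+p}{2}\mp\frac{\Delta_{jk}}{8p}.\tag{22}$$

Here $I_{kk}=1$, so $\sum_fF_{fi}=1$ without any normalization by hand. For $\mathbf q=0$, the phase at fixed $E$ expands as $\Delta_{jk}L/2E+(m_j^4-m_k^4)L/8E^3+\dots$, which are the terms found in [4]. Equation (21) contains all orders, with spin and for any packet shape.

**Assumption 2**

The packet has a finite length $\ell$, defined by $\ell^2=\int|\partial_\kappa a|^2d\kappa\,d^2q$. This is the mean square of $t-z$ on the plane of creation.

We compare $F_{fi}$ with the standard formula, averaged over the momentum spectrum of the lightest eigenstate. With $E_0^2=p^2+q^2+m_1^2$, $\kappa_0=(E_0+p)/2$ and $\rho_0=d\kappa_0/dp=(E_0+p)/2E_0\ge\frac12$, this average is

$$F^{\rm st}_{fi}(L)=\int d^2q\int_{p_{\min}}^\infty dp\;\rho_0\,|a(\kappa_0)|^2\,\Big|\sum_kU^*_{kf}U_{ki}\,e^{-im_k^2L/2p}\Big|^2 .\tag{23}$$

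Its phases are those of (21), so only the weights need to be compared.

Let $C=\frac12(m_j^2+m_k^2)-m_1^2$. Then $C\ge0$ and $C+\frac12|\Delta_{jk}|\le\Delta$. From (22) and $p^2\ge\Delta$ we get $0\le E-E_0\le(C+\Delta/16)/2p$. Moreover

$$\rho-\rho_0=\frac{(m_j-m_k)^2}{8Ep}-\frac{p\,(E-E_0)}{2EE_0},\qquad (m_j-m_k)^2\le\Delta .$$

Consequently

$$|\kappa_{j,k}-\kappa_0|\le\frac{17\Delta}{64p}\le\frac{\Delta}{2p_{\min}},\qquad |\rho-\rho_0|\le\frac{17\Delta}{64p^2}\le\frac{\Delta}{p_{\min}^2}\,\rho_0 .\tag{24}$$

The first inequality bounds $|a(\kappa_j)-a(\kappa_0)|$ by the integral of $|\partial_\kappa a(\kappa_0+u)|$ over $|u|\le\Delta/2p_{\min}$. In the $L^2$ norm with measure $\rho_0\,dp\,d^2q=d\kappa_0\,d^2q$, Minkowski's inequality then gives

$$\|a(\kappa_j)-a(\kappa_0)\|\le\frac{\Delta\,\ell}{p_{\min}},\qquad \|a(\kappa_0)\|=1,$$

and likewise for $\kappa_k$. We apply the Schwarz inequality to the integral of $|\rho\,a(\kappa_j)a^*(\kappa_k)-\rho_0|a(\kappa_0)|^2|$ and use $\sum_k|U_{kf}U_{ki}|\le1$. The result is

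$$\boxed{\,\sup_L\big|F_{fi}(L)-F^{\rm st}_{fi}(L)\big|\ \le\ \Big(1+\frac{\Delta}{p_{\min}^2}\Big)\Big(1+\frac{\Delta\,\ell}{p_{\min}}\Big)^2-1\,}\tag{25}$$

The term linear in $\ell$ cannot be removed. Replacing $a$ by $ae^{i\kappa D}$ leaves (23) unchanged, while it turns $F_{fi}(L)$ into $F_{fi}(L+D/2)$ exactly.

The right-hand side of (25) contains neither the baseline, nor the transverse momenta, nor the absolute mass scale. Within this error, the absolute masses act only through the momentum spectrum, and the loss of coherence at large distances is fully described by the average (23). For $\Delta=2.5\times10^{-3}\,\mathrm{eV}^2$, $p_{\min}=1$ MeV and any packet with $\ell\le1$ mm, the error is below $3\times10^{-5}$ at every distance.
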